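# Sharp bounds for the Bogomolov multiplier in terms of commuting probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jezernik and Moravec showed that if a finite group $G$ has commuting probability at least $\varepsilon$ and $d$-generated Sylow subgroups, then the exponent of its Bogomolov multiplier $B_0(G)$ is bounded in terms of $\varepsilon$, and its order in terms of $\varepsilon$ and $d$. We prove sharp forms of both statements. We show that $\exp B_0(G)\le\varepsilon^{-1/2}$. For every $\varepsilon$ we determine the largest possible order of $B_0(G)$, as a function of $d$, up to a factor independent of $d$. For $\varepsilon=4^{-r}$ and $d>r\ge2$, the largest order is exactly $2^{(d-1)(2^{r-1}-1)}$, with at most finitely many exceptions $(r,d)$. Finally, $|B_0(G)|$ is bounded in terms of $\varepsilon$ alone if and only if $\varepsilon>1/16$.

## 1. Introduction

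The Bogomolov multiplier $B_0(G)$ of a finite group $G$ is the quotient of the Schur multiplier $M(G)=H_2(G,\mathbb Z)$ by the classes coming from commuting pairs [11]. It is dual to the unramified Brauer group that obstructs Noether's problem [1]. The commuting probability is $\operatorname{cp}(G)=k(G)/|G|$, where $k(G)$ is the number of conjugacy classes. All logarithms are to base 2.

For $0<\varepsilon\le1$ and an integer $d\ge1$, put
$$\beta(\varepsilon,d)=\sup\{|B_0(G)|:\ \operatorname{cp}(G)\ge\varepsilon,\ \text{every Sylow subgroup of $G$ is $d$-generated}\}.$$

### Previous results

Jezernik and Moravec proved the following.

* $B_0(G)=0$ if $\operatorname{cp}(G)>1/4$, or if $G$ is a $p$-group with $\operatorname{cp}(G)>(2p^2+p-2)/p^5$. Both thresholds are sharp [6].
* $\beta(\varepsilon,d)$ is finite, and $\exp B_0(G)$ is bounded in terms of a lower bound for $\operatorname{cp}(G)$ [7, Theorem 7.6].

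The second result gives no explicit functions and no lower bounds, and it does not decide whether the dependence on $d$ is needed. I know of no later improvement of it. The later exponent bounds in [12, 15] are in terms of $\exp G$ and structural data such as the nilpotency class.

### New results

**Theorem A.** *Every finite group satisfies*
$$\exp B_0(G)\le \operatorname{cp}(G)^{-1/2}.$$
*For every prime $p$ and every $r\ge1$, the largest value of $\exp B_0(G)$ over $p$-groups with $\operatorname{cp}(G)>p^{-2r}$ is exactly $p^{r-1}$.*

The inequality contains the $1/4$ criterion of [6], and is an equality for the groups of order 64 in [7, Example 7.4]. The kernel of $M(G)\to B_0(G)$ has exponent dividing $\exp G$. So we also get $\exp M(G)\le\operatorname{cp}(G)^{-1/2}\exp G$, an explicit form of [7, Corollary 7.7].

To describe the order, define, for $m=\prod_{p\mid m}p^{a_p}$,
$$w(m)=\prod_{p\mid m}p^{(p^{a_p-1}-1)/(p-1)},\qquad W(n)=\max_{1\le m\le n}w(m).$$
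Thus $W(3)=1$, $W(4)=2$, and $W(2^r)=2^{2^{r-1}-1}$ for $r\ge1$, by (1) below.

**Theorem B.** *There is an absolute constant $c$ with the following property. Let $0<\varepsilon\le1$, $n=\lfloor\varepsilon^{-1/2}\rfloor$ and $\delta=\varepsilon-(n+1)^{-2}$. Then*
$$\beta(\varepsilon,d)\le\max\{(2n)^c,\,2/\delta\}\cdot W(n)^{d-1}\quad\text{for all }d\ge1,$$
$$\beta(\varepsilon,d)\ge W(n)^{d-1}\quad\text{for all }d>\log n.$$
*In particular, $\lim_{d\to\infty}\beta(\varepsilon,d)^{1/d}=W(\lfloor\varepsilon^{-1/2}\rfloor)$ for every $\varepsilon$.*

**Theorem C.** *For all but finitely many pairs of integers $n\ge3$, $d\ge1$,*
$$\beta(n^{-2},d)\le 2^{(d-1)(n/2-1)},$$
*with equality if $n=2^r$ and $d>r$.*

Consequently $(d-1)(n/2-1)$ bounds the rank of $B_0(G)$. The examples giving equality attain this rank too.

**Theorem D.** *The quantity $\sup_d\beta(\varepsilon,d)$ is finite if and only if $\varepsilon>1/16$. There is an absolute constant $C$ such that, for $1/16<\varepsilon\le1$,*
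$$\frac{3/64}{\varepsilon-1/16}\le\sup_d\beta(\varepsilon,d)\le\frac{C}{\varepsilon-1/16}.$$

The upper bounds are close to the truth even when $d$ is fixed.

**Theorem E.** *For every large $n$ there is a 3-generated 2-group $G$ with $\operatorname{cp}(G)>n^{-2}$ such that $B_0(G)$ has rank at least $n/(\log n)^{19}$.*

For $3\le d\le\log n$ this determines $\log\beta(n^{-2},d)$ only up to a power of $\log n$. We give no matching lower bound for $d=2$, and we do not determine the exceptional pairs in Theorem C.

The upper bounds for the order combine an optimal inequality for central subgroups containing no nontrivial commutators (Proposition 2) with a quantitative form of P. M. Neumann's theorem in which the index is optimal (Proposition 4). The extremal groups are built from Reed–Solomon codes.

## 2. Preliminaries

We write $[x,y]=x^{-1}x^y$, and $d(S)$ for the minimal number of generators of $S$. A *commutator* always means a single element $[x,y]$.

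Call $(H,N)$ a *CP pair* if $H$ is finite, $N\le Z(H)\cap H'$, and $N$ contains no nontrivial commutator of $H$. Two elements of $H$ then commute exactly when their images in $H/N$ do, so $\operatorname{cp}(H)=\operatorname{cp}(H/N)$.

We use the following known facts about finite groups.

**(F1)** Every $G$ is isomorphic to $H/N$ for a CP pair $(H,N)$ with $N\cong B_0(G)$ [7, Theorem 4.2].

**(F2)** Let $N\le Z(H)\cap H'$, and let $N_0$ be generated by the commutators of $H$ that lie in $N$. Then $B_0(H/N)$ maps onto $N/N_0$. This follows from the exact sequence $B_0(H/N)\to N/N_0\to H/H'$ of [11]; see [7, Lemma 3.7].

**(F3)** If $U\le G$, then $\operatorname{cp}(U)\ge\operatorname{cp}(G)$. If $\operatorname{cp}(G)>5/8$, then $G$ is abelian. (See [5].) If $G$ has an abelian subgroup of index $m>1$, then clearly $\operatorname{cp}(G)>m^{-2}$.

**(F4)** The Fitting subgroup satisfies $|G:F(G)|\le\operatorname{cp}(G)^{-2}$ (Guralnick and Robinson [5, Theorem 10]).

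**(F5)** If all conjugacy classes of $G$ have size at most $b$, then $|G'|\le b^{(7+\log b)/2}$ (Guralnick and Maróti [4]).

Facts (F4) and (F5) rely on the classification of finite simple groups. They enter only through Lemma 3.

We also need the estimates
$$\log w(m)\le m/2-1\quad(m\ge2),\qquad \log W(n)\ge n/4-1\quad(n\ge1).\tag{1}$$
For the first, $\log p\le p-1$ gives
$$\log w(m)\le\sum_{p\mid m}(p^{a_p-1}-1)\le\prod_{p\mid m}p^{a_p-1}-1\le m/2-1.$$
For the second, take for $m$ the largest power of 2 not exceeding $n$.

## 3. The exponent

We prove the inequality in Theorem A. Its two ingredients are classical facts from Schur's theory of projective representations. The first is recorded for Bogomolov multipliers in [8].

Take $(H,N)$ as in (F1). Let $\lambda$ be a linear character of $N$ of order $e=\exp N$, and let $\mathcal X$ be the set of irreducible characters of $H$ lying over $\lambda$.

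The set $\mathcal X$ is a basis of the space of class functions $f$ on $H$ with $f(zh)=\lambda(z)f(h)$ for $z\in N$. If $zh$ is conjugate to $h$, then $z$ is a commutator, so $z=1$. Thus $N$ acts freely by multiplication on the classes of $H$, with $k(G)$ orbits. Hence $|\mathcal X|=k(G)$.

If $\rho$ affords $\chi\in\mathcal X$, then $\det\rho$ is trivial on $N\le H'$. So $\lambda^{\chi(1)}=1$, and $e$ divides $\chi(1)$. Decomposing the character induced from $\lambda$ gives
$$|G|=\sum_{\chi\in\mathcal X}\chi(1)^2\ge k(G)e^2.$$
This is the required inequality. In particular, a $p$-group with $\operatorname{cp}(G)>p^{-2r}$ has $\exp B_0(G)\le p^{r-1}$. Section 7.1 shows that this value is attained.

## 4. Central subgroups without commutators

**Lemma 1.** *Let $S=\langle U,x\rangle$ be finite with $U\trianglelefteq S$, and let $N\le Z(S)$.*

*(a) Every element of $S'$ has the form $[u,x]v$ with $u\in U$ and $v\in U'$. Hence $|S'|\le|x^S|\,|U'|$.*

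*(b) If $N$ contains no nontrivial commutator of $S$, then $|N\cap S'|\le|U'|$.*

*(c) If $S$ is a $p$-group and $|S:U|=p$, then $|N\cap S':N\cap U'|\le p^{d(S)-1}$.*

*Proof.* (a) Modulo $U'$, the map $u\mapsto[u,x]$ is an endomorphism of the abelian group $U$. Its image is normal in $S$ with abelian quotient, so it equals $S'$. Since $[u,x]=(x^u)^{-1}x$, there are at most $|x^S|$ such commutators.

(b) Write each $z\in N\cap S'$ as $[u,x]v$. If $z_1=[u_1,x]v$ and $z_2=[u_2,x]v$ have the same $v$, then
$$z_1z_2^{-1}=(x^{u_1})^{-1}x^{u_2}=[x^{u_1},u_1^{-1}u_2].$$
This is a commutator in $N$, so $z_1=z_2$. Thus $z\mapsto v$ is injective.

(c) Factor out $U'$. It suffices to bound the order of $C_{S'}(x)$, which contains the image of $N\cap S'$. As $S'\le U$ is abelian, this order equals $|S':[S',x]|$.

The group $S$ is generated by $x$ and $d(S)-1$ elements $u_i\in U$. Modulo the normal subgroup $[S',x]$, the group $S'$ is central. It is then generated by the $[u_i,x]$, and $[u_i,x]^p=[u_i,x^p]=1$. So $|S':[S',x]|\le p^{d(S)-1}$. ∎

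Descending a chain of maximal subgroups is also the method of [7]. The point below is to treat the last step by (b), at no cost in terms of $d$.

**Proposition 2.** *Let $(H,N)$ be a CP pair such that the Sylow subgroups of $H/N$ are $d$-generated. For every subgroup $K\le H$,*
$$|N|\le w(|H:K|)^{d-1}\,|K'|.$$
*If $d=1$, then $N=1$.*

*Proof.* Fix a prime $p$. Let $K_p$ be a Sylow $p$-subgroup of $K$, and let $P\ge K_p$ be one of $H$. Then $|P:K_p|=p^a$ is the $p$-part of $|H:K|$.

The Sylow $p$-subgroup $N_p$ of $N$ lies in $P$. The transfer $H\to P/P'$ kills $N_p\le H'$, and sends $z\in N_p$ to $z^{|H:P|}P'$. Hence $N_p\le P'\le\Phi(P)$, and $d(P)=d(P/N_p)\le d$. If $d=1$, then $P'=1$ and so $N_p=1$.

If $a=0$, then $|N_p|\le|K_p'|$. Otherwise choose a chain
$$P=P_0>P_1>\dots>P_a=K_p$$
with all indices equal to $p$. Schreier's formula gives $d(P_i)-1\le(d-1)p^i$. Apply Lemma 1(c) to $P_i>P_{i+1}$ for $0\le i\le a-2$, and Lemma 1(b) to $P_{a-1}>P_a$. This gives
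$$|N_p|=|N\cap P_0'|\le p^{(d-1)(p^{a-1}-1)/(p-1)}\,|K_p'|.$$
Since $|K_p'|$ divides the $p$-part of $|K'|$, multiplying over all $p$ proves the result. ∎

## 5. A quantitative form of Neumann's theorem

P. M. Neumann [13] showed that if $\operatorname{cp}(H)\ge\varepsilon$, then the elements with few conjugates generate a subgroup of bounded index with bounded derived subgroup. Eberhard [3] amplified this so that the subgroup accounts for almost all commuting pairs. We need such a statement with good bounds.

Step 1 below is modelled on Lampert's argument for trilinear forms [9]. Step 2 uses a device familiar from proofs of the Baer–Suzuki theorem. All implied constants are absolute.

**Lemma 3.** *Let $T\ge a\ge2$. Let $K$ be a finite group with $\operatorname{cp}(K)\ge1/a$ that is generated by elements having at most $T$ conjugates. Then $\log|K'|=O(\log a\cdot\log T)$.*

*Proof.* Let $F=F(K)$. By (F3) and (F4), $\operatorname{cp}(F)\ge1/a$ and $|K:F|\le a^2$. Put
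$$Y=\{y\in F:|y^F|\le4a\},\qquad K_0=\langle Y\rangle\trianglelefteq K.$$

*Step 1: a large subgroup with small classes.* Choose $(x,y)$ uniformly among the commuting pairs of $F$. There are at least $|F|^2/a$ such pairs, and fewer than $|F|^2/(4a)$ have $x\notin Y$. So each of the events $x\notin Y$ and $y\notin Y$ has probability less than $1/4$.

Given $y$, the element $x$ is uniform in $C_F(y)$. By Markov's inequality, the probability that at least half of $C_F(y)$ lies outside $Y$ is less than $1/2$. So there is $y\in Y$ such that more than half of $C=C_F(y)$ lies in $Y$.

Then $|F:C|\le4a$, and every element of $C$ is a product of two elements of $C\cap Y$. In particular $C\le K_0$, and the classes of $C$ have size at most $16a^2$. By (F5), $\log|C'|=O(\log^2a)$.

*Step 2: from $C$ to $K_0$.* Suppose $U<K_0$ is generated by $U\cap Y$. Since $K_0$ is nilpotent, there is a series $U=U_0\trianglelefteq U_1\trianglelefteq\dots\trianglelefteq K_0$. Take the least $i$ with $U_i\cap Y\ne U\cap Y$, and pick $z\in(U_i\cap Y)\setminus U$. Then $z$ normalises $U_{i-1}\cap Y=U\cap Y$, so it normalises $U$. By Lemma 1(a),
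$$|\langle U,z\rangle'|\le4a\,|U'|.$$
The group $\langle U,z\rangle$ is again generated by elements of $Y$. Starting from $C$, we reach $K_0$ in at most $\log(4a)$ steps. Hence $\log|K_0'|=O(\log^2a)$.

*Step 3: from $K_0$ to $K$.* We have $|K:K_0|\le4a^3$. So $K=K_0\langle x_1,\dots,x_l\rangle$, where $l\le\log(4a^3)$ and each $x_i$ has at most $T$ conjugates.

In the abelian group $A=K_0/K_0'$ we have $[A,K]=\prod_i[A,x_i]$ and $|[A,x_i]|=|A:C_A(x_i)|\le T$. Thus $|[K_0,K]|\le T^l|K_0'|$.

The centre of $K/[K_0,K]$ has index at most $4a^3$. So (F5) gives $\log|K':[K_0,K]|=O(\log^2a)$. These estimates together prove the lemma. ∎

**Proposition 4.** *There is an absolute constant $c_0$ with the following property. If $n$ is a positive integer and $\operatorname{cp}(H)\ge n^{-2}$, then $H$ has a characteristic subgroup $K$ of index $m\le n$ with*
$$\log|K'|\le c_0\log(2n/m)\log(2n).$$
*Moreover, $K$ is abelian if $m\ge0.9n$.*

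*Proof.* Let $T=16n^3$. Let $K$ be generated by the elements with at most $T$ conjugates in $H$, and put $m=|H:K|$. At most $2|H|^2/T$ commuting pairs lie outside $K\times K$. Therefore
$$\frac{\operatorname{cp}(K)}{m^2}\ge\frac1{n^2}-\frac1{8n^3}.$$
Since $n^{-2}-(n+1)^{-2}\ge1/(2n^3)$, the right side exceeds $(n+1)^{-2}$. Hence $m\le n$.

The same inequality gives $\operatorname{cp}(K)\ge\frac78(m/n)^2$. If $m\ge0.9n$, this exceeds $5/8$, so $K$ is abelian. In general, apply Lemma 3 with $a=(2n/m)^2$, noting that $4\le a\le T\le(2n)^4$. ∎

## 6. The upper bounds in Theorems B, C and D

Let $G$ have $d$-generated Sylow subgroups, and take $(H,N)$ as in (F1). Then $\operatorname{cp}(H)=\operatorname{cp}(G)$ and $|N|=|B_0(G)|$. By Proposition 2 we may assume $d\ge2$.

**Theorem B.** Suppose $\operatorname{cp}(H)\ge\varepsilon=(n+1)^{-2}+\delta$. Apply Proposition 4 with $n+1$ in place of $n$, obtaining $K$ of index $m\le n+1$. There are three cases.

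*Case $m=n+1$.* Here $K$ is abelian, and at least $\delta|H|^2$ commuting pairs lie outside $K\times K$. By symmetry, at least half of these have first entry outside $K$. So some $x\notin K$ has at most $2/\delta$ conjugates. The subgroup $S=\langle K,x\rangle$ has index at most $n$, and $|S'|\le2/\delta$ by Lemma 1(a). Proposition 2, applied to $S$, gives $|N|\le(2/\delta)W(n)^{d-1}$.

*Case $n/4<m\le n$.* Here $\log|K'|\le4c_0\log(2n+2)$. Proposition 2 gives $|N|\le(2n+2)^{4c_0}W(n)^{d-1}$.

*Case $m\le n/4$.* By (1), $w(m)/W(n)\le\min\{1,2^{1-n/8}\}$. Since $d\ge2$, Proposition 2 gives
$$|N|\le 2^{\,1-n/8+c_0\log^2(2n+2)}\,W(n)^{d-1}.$$
The first factor is bounded by an absolute constant. This proves the upper bound in Theorem B.

**Theorem C.** Suppose $\operatorname{cp}(H)\ge n^{-2}$ with $n\ge3$, and take $K$ and $m\le n$ from Proposition 4. If $K$ is abelian, then Proposition 2 and (1) give the bound at once.

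Otherwise $m<0.9n$, so $\log w(m)\le\max\{0,m/2-1\}\le n/2-1-n/20$. Then
$$\log|N|\le(d-1)\Big(\frac n2-1\Big)-\frac{(d-1)n}{20}+c_0\log^2(2n).$$
The last two terms have nonpositive sum for all but finitely many pairs $(n,d)$ with $d\ge2$.

**Theorem D.** For $\varepsilon>1/16$, apply Theorem B with $\min\{\varepsilon,1/9\}$ in place of $\varepsilon$. Then $n=3$, $W(3)=1$, and $\delta=\min\{\varepsilon-1/16,\,7/144\}$. This gives the upper bound.

## 7. Extremal examples

Fix a prime $p$ and let $Q=\mathbb F_p^r$. Let $E$ be the set $Q\times(Q\otimes Q)$ with multiplication
$$(u,s)(v,t)=(u+v,\ s+t+u\otimes v).$$
This is a $p$-group with central elementary abelian subgroup $E_0=Q\otimes Q$ and quotient $Q$. Elements above $u$ and $v$ commute only if $u\otimes v=v\otimes u$, that is, only if $\langle u,v\rangle$ is cyclic.

We write $Q$ multiplicatively when it acts on modules. For a $Q$-module $M$, form $M\rtimes E$, with $E$ acting through $Q$. This group has the abelian normal subgroup $M\times E_0$ of index $p^r$.

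**Lemma 5.** *Every commutator of $M\rtimes E$ that lies in $M$ lies in $(q-1)M$ for some $q\in Q$.*

*Proof.* If $[g,h]\in M$, then the images $e,f\in E$ of $g,h$ commute. So their images in $Q$ generate a cyclic group $\langle q\rangle$. The group $M\langle e,f\rangle$ contains $g$ and $h$, and is abelian modulo $(q-1)M$. ∎

### 7.1. The lower bound in Theorem A

Let $M=(\mathbb Z/p^r)[Q]$, $H=M\rtimes E$ and $\nu=\sum_{q\in Q}q\in M$. The element $\nu$ is central of order $p^r$. It lies in $H'$, because $\nu=\sum_q(q-1)$ in $M$.

For $q\ne1$, the coefficients of any element of $(q-1)M$ sum to zero over $\langle q\rangle$. So, by Lemma 5, if $j\nu$ is a commutator then $pj\equiv0\pmod{p^r}$.

By (F2), $B_0(H/\langle\nu\rangle)$ has a cyclic quotient of order $p^{r-1}$. By (F3), $\operatorname{cp}(H/\langle\nu\rangle)>p^{-2r}$. This completes the proof of Theorem A.

### 7.2. The lower bounds in Theorems B and C

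**Proposition 6.** *Let $d>r\ge2$. There is a CP pair $(H,N)$ in which $H$ is a $d$-generated $p$-group with an abelian subgroup of index $p^r$, and $N$ is elementary abelian of order $w(p^r)^{d-1}$.*

*Proof.* Let $\zeta$ be a primitive $p$th root of unity, $\mathcal O=\mathbb Z[\zeta]$ and $\pi=\zeta-1$, so that $\mathcal O/\pi\mathcal O=\mathbb F_p$. Put
$$s=\frac{p^r-1}{p-1},\qquad s'=\frac{p^{r-1}-1}{p-1}.$$
Choose characters $\chi_1,\dots,\chi_s\colon Q\to\langle\zeta\rangle$ whose kernels are the $s$ maximal subgroups of $Q$. Let $L_i=\mathcal O^{d-1}$, with $Q$ acting by $\chi_i$, and let $L=\bigoplus_iL_i$.

*Step 1: a $d$-generated group.* Choose $e_1,\dots,e_d\in E$ whose images $q_1,\dots,q_d$ generate $Q$. For each $i$ choose $j(i)$ with $\chi_i(q_{j(i)})\ne1$. Choose $v_1,\dots,v_d\in L$ so that, for each $i$, the $L_i$-component of $v_{j(i)}$ is zero and the $L_i$-components of the other $v_j$ form an $\mathcal O$-basis of $L_i$. Put $g_j=v_je_j$ and
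$$\Gamma=\langle g_1,\dots,g_d\rangle\le L\rtimes E.$$

We claim that $\Gamma'\supseteq p^{r+2}L$. Since $\Gamma'\le L\times E_0$, the group $D=\{\gamma^p:\gamma\in\Gamma'\}$ lies in $L$. It is normal in $\Gamma$, so it is a $\mathbb ZQ$-submodule. Its projection $D_i$ to $L_i$ is therefore an $\mathcal O$-submodule.

Compute in the quotient $L_i\rtimes\langle\zeta\rangle$ of $L\rtimes E$. The $L_i$-component of $[g_{j(i)},g_j]$ is that of $v_j$ multiplied by a unit times $\chi_i(q_{j(i)})-1$, hence by a unit times $\pi$. So $D_i\supseteq p\pi L_i\supseteq p^2L_i$.

By orthogonality of characters, the element
$$\sum_{q\in Q}\Big(\sum_{k=1}^{p-1}\chi_i(q)^{-k}\Big)q\in\mathbb ZQ$$
acts as $p^r$ on $L_i$ and as zero on the other summands. Thus $D\supseteq p^rD_i\supseteq p^{r+2}L_i$ for each $i$, proving the claim.

*Step 2: a finite quotient.* Let $M=L/\pi p^{r+2}L$, and let $H$ be the image of $\Gamma$ in $M\rtimes E$. It is a $d$-generated finite $p$-group with an abelian subgroup of index $p^r$. The group $Q$ acts trivially on
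$$Z=p^{r+2}L/\pi p^{r+2}L\cong\bigoplus_{i=1}^s\mathbb F_p^{d-1}.$$
Together with the claim, this gives $Z\le Z(H)\cap H'$.

*Step 3: the subgroup $N$.* Identify each summand of $Z$ with the field $\mathbb F$ of order $p^{d-1}$. Since $p^{d-1}\ge p^r>s$, there are distinct $t_1,\dots,t_s\in\mathbb F$. Let $N$ be the Reed–Solomon code
$$N=\{(f(t_1),\dots,f(t_s)):f\in\mathbb F[t],\ \deg f<s'\}\le Z.$$
Then $|N|=p^{(d-1)s'}=w(p^r)^{d-1}$, and a nonzero element of $N$ has fewer than $s'$ zero coordinates.

Every $q\in Q$ lies in at least $s'$ of the kernels $\ker\chi_i$, and the elements of $(q-1)M$ vanish in those coordinates. So $N\cap(q-1)M=0$ for all $q$. By Lemma 5, $(H,N)$ is a CP pair. ∎

Now let $n=\lfloor\varepsilon^{-1/2}\rfloor$ and $d>\log n$. Choose $m=\prod p^{a_p}\le n$ with $w(m)=W(n)$. Then $d>a_p$ for every $p$. Take the direct product of the pairs given by Proposition 6 with $r=a_p$, over the primes with $a_p\ge2$.

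The result is a CP pair $(H,N)$ with $d$-generated Sylow subgroups, $|N|=W(n)^{d-1}$ and $\operatorname{cp}(H/N)\ge m^{-2}\ge\varepsilon$. By (F2), $\beta(\varepsilon,d)\ge W(n)^{d-1}$. This completes the proof of Theorem B. Proposition 6 with $p=2$ gives the equality in Theorem C.

### 7.3. The lower bound in Theorem D

Take $p=r=2$. Let $\mathbb F$ be the field of order $2^k$, where $k\ge2$, and fix $\theta\in\mathbb F\setminus\mathbb F_2$. Let $(a,b)\in Q=\mathbb F_2^2$ act on $M=\mathbb F^3$ by
$$(x,y,z)\mapsto(x,\ y+ax,\ z+bx).$$
Put $H=M\rtimes E$ and $N=\{(0,y,\theta y):y\in\mathbb F\}$. Then $N\le Z(H)\cap H'$. For $q=(a,b)$, the subgroup $(q-1)M=\{(0,ax,bx):x\in\mathbb F\}$ meets $N$ trivially. So $(H,N)$ is a CP pair by Lemma 5, and $|B_0(H/N)|\ge2^k$.

The elements of $A=M\times E_0$ have at most 4 conjugates. Every other element centralises a subgroup of index $2^k$ in $A$, so it has at most $2^{k+2}$ conjugates. Therefore
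$$\operatorname{cp}(H/N)=\operatorname{cp}(H)\ge\frac1{16}+\frac3{2^{k+4}}.$$
Letting $k\to\infty$ shows that $\sup_d\beta(\varepsilon,d)=\infty$ for $\varepsilon\le1/16$.

Now let $\gamma=\varepsilon-1/16>0$. If $\gamma>3/64$, the lower bound in Theorem D is trivial. Otherwise take the largest $k\ge2$ with $3/2^{k+4}\ge\gamma$. Then $2^k>3/(32\gamma)$, which completes the proof of Theorem D.

## 8. Three generators: proof of Theorem E

We use standard facts about the mod 2 Zassenhaus filtration $D_i$; see [2, Chapters 11–12].

* The factors $D_i/D_{i+1}$ are central and elementary abelian, and squares of elements of $D_i$ lie in $D_{2i}$.
* For a finite 2-group $Q$, the graded algebra of $\mathbb F_2Q$ with respect to the powers of its augmentation ideal is the restricted enveloping algebra $u(\mathfrak L)$ of $\mathfrak L=\bigoplus_iD_i(Q)/D_{i+1}(Q)$ (Jennings and Quillen; see [14]).
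* For the free group $F$ of rank 2, the algebra $\bigoplus_iD_i(F)/D_{i+1}(F)$ is the free restricted Lie algebra on two generators [10]. By Witt's formula, its degree $i$ part has dimension at least $(1-o(1))2^i/i$.

Let $r=\lfloor\log n\rfloor$ be large. Choose $m$ and a quotient $Q$ of $F$ of order $2^r$ whose kernel lies between $D_{m+1}(F)$ and $D_m(F)$. Then $D_{m+1}(Q)=1$. Also $r\ge\dim D_{m-1}(F)/D_m(F)$, so $2^m\le r^2$.

Let $R=\mathbb F_2Q$, with augmentation ideal $I$, and put $a_i=\dim I^i/I^{i+1}$. The algebra $u(\mathfrak L)$ vanishes in degrees above $mr$. So some $J$ satisfies
$$a_J\ge\frac{2^r}{mr+1}\ge\frac{2^r}{r^2}.$$
Since $u(\mathfrak L)$ is generated by two elements of degree 1, we have $a_J\le2^J$. Hence $j=J-4m$ is positive for large $r$.

Put $M=R/I^{j+1}$, $Z=I^j/I^{j+1}$ and $H=M\rtimes Q$, with $Q$ acting by left multiplication. Then $H$ is a 3-generated 2-group and $Z\le Z(H)\cap H'$.

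**Claim.** *Let $C\le Q$ be abelian and 2-generated, and put $U_C=\sum_{c\in C}(c-1)R$. The image of $U_C$ in $M$ meets $Z$ in a subspace of codimension at least $2^r/r^{18}$.*

*Proof.* The subgroups $C\cap D_i(Q)$ define a graded restricted subalgebra $\mathfrak L_C\le\mathfrak L$ of dimension $\log|C|$. The graded subspace $\operatorname{gr}U_C$ of $u(\mathfrak L)$ contains $\mathfrak L_Cu(\mathfrak L)$. Both have codimension $|Q:C|$, the latter by the Poincaré–Birkhoff–Witt theorem. So they are equal.

Let $b_i$ be the dimension of the degree $i$ part of $u(\mathfrak L)/\mathfrak L_Cu(\mathfrak L)$. The codimension in the claim is $b_j$. This quotient is a cyclic right module generated in degree 0, so $b_{i+1}\le2b_i$. By Poincaré–Birkhoff–Witt again,
$$\sum_ia_it^i=h(t)\sum_ib_it^i,$$
where $h$ is the Hilbert polynomial of $u(\mathfrak L_C)$.

The abelian 2-generated group $C\cap D_i(Q)$ has exponent at most $2^k$ whenever $2^ki>m$. Therefore
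$$\deg h=\sum_{i\ge1}\log|C\cap D_i(Q)|\le2\,\#\{(i,k):i\ge1,\ k\ge0,\ 2^ki\le m\}\le4m.$$
In particular $h(1)=|C|\le2^{4m}$. Comparing coefficients of $t^J$ gives
$$a_J\le h(1)\,2^{4m}b_j\le2^{8m}b_j\le r^{16}b_j,$$
which proves the claim. ∎

Suppose a commutator $[g,g']$ of $H$ lies in $Z$. The images of $g$ and $g'$ in $Q$ generate an abelian group $C$. The group $M\rtimes C$ is abelian modulo the image of $U_C$, so $[g,g']$ lies in that image. There are at most $4^r$ choices of $C$. By the claim, the set $\Sigma$ of commutators lying in $Z$ satisfies
$$|\Sigma|\le2^{\,2r-2^r/r^{18}}|Z|.$$

Let $N\le Z$ be maximal subject to $N\cap\Sigma=\{0\}$. Then $N+\Sigma=Z$, since any element outside $N+\Sigma$ could be adjoined to $N$. Hence, for large $n$,
$$\dim N\ge\frac{2^r}{r^{18}}-2r\ge\frac n{(\log n)^{19}}.$$
Put $G=H/N$. By (F2), $B_0(G)$ maps onto $N$. The abelian subgroup $M/N$ has index $2^r\le n$, so $\operatorname{cp}(G)>n^{-2}$. This proves Theorem E. ∎
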